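\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\parskip \medskipamount
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\Two}{\mathsf{Two}}
\newcommand{\Bad}{\mathsf{Bad}}

\begin{document}

\title{Percolation on the range of a branching random walk}
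\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the subgraph of $\Z^d$, $d\ge5$, traced by a random walk indexed by a critical Galton-Watson tree conditioned to survive. Assuming that the offspring distribution has a finite moment of some order larger than two, we prove that Bernoulli percolation on this graph has a non-trivial phase transition if and only if $d\in\{5,6\}$. In these two dimensions, deleting a small density of edges leaves a unique infinite cluster, although it breaks the indexing tree into finite pieces. For $d\ge7$ infinitely many single edges separate the origin from infinity.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this work we ask whether the self-intersections of a critical branching random walk are numerous enough to hold its range together when edges are deleted at random. For a graph $G$, let $p_c(G)$ be the critical parameter of Bernoulli bond percolation on $G$. The question is whether $p_c<1$ for the graph formed by the edges that the walk traverses.

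For a transient simple random walk (SRW) on $\Z^d$ the answer is no. In every dimension $d\ge3$ there are infinitely many times at which the past and the future of the walk are disjoint~\cite{JP,Lawler96}. Each of them gives an edge that every infinite path from the origin has to use, so $p_c=1$. For a branching random walk the answer turns out to depend on the dimension.

\begin{definition}[Branching random walks]\label{def:BRW}
Let $\mu$ be a distribution on $\Z_{\ge0}$ with mean $1$ and variance $\sigma^2\in(0,\infty)$.
\begin{itemize}
\item A \emph{finite branching random walk} (finite BRW) from $x\in\Z^d$ starts with one particle at $x$. Every particle independently has a $\mu$-distributed number of children, which are placed at independent uniformly chosen neighbours of its position.
\item A \emph{bush} at $x$ is defined in the same way, except that the first particle has $k$ children with probability $(k+1)\mu(k+1)$.
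\item The \emph{infinite BRW} consists of a SRW $(X_n)_{n\ge0}$ from $0$, called the \emph{spine}, and an independent bush at $X_n$ for every $n\ge0$.
\end{itemize}
The \emph{trace} $\G$ is the subgraph of $\Z^d$ formed by the sites visited by the infinite BRW and the edges traversed by its spine or by a step from a parent to a child.
\end{definition}

The infinite BRW is indexed by Kesten's tree~\cite{Kesten}. The infinite invariant tree used in~\cite{Baran} differs from it only in the law of the first bush, which does not affect $p_c$. We assume throughout that $d\ge5$, so that every site is visited finitely often. (See~\cite{BC} for recurrence in $d\le4$.)

Kesten's tree contains a single infinite ray, so its own critical parameter is $1$. An infinite cluster in $\G$ must therefore use intersections between different branches at infinitely many places. The following calculation suggests when this is possible. For $d<8$, two independent infinite BRWs have of order $r^{8-d}$ intersections on average within distance $r$ of their starting point, and for $d=8$ they have of order $\log r$. By a principle going back to Lawler~\cite{Lawler91}, the inverse of this number should be the probability that \emph{one side} of one tree avoids the whole of the other. Baran~\cite{Baran} proved this in dimension $8$. For the $n$th spine edge to separate $0$ from infinity, \emph{both} sides of one tree must avoid the other up to distance $r=\sqrt n$. For $d<8$ one therefore expects
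\begin{equation}\label{eq:heuristic}
n^{-(8-d)}\quad\lesssim\quad\PP(\text{the $n$th spine edge separates $0$ from infinity})\quad\lesssim\quad n^{-(8-d)/2}.
\end{equation}
The upper bound is on the border of summability when $d=6$, and the lower bound is on the border when $d=7$. Our main result shows that the behaviour of percolation changes exactly between these two dimensions.

\begin{maintheorem}\label{thm:main}
Let $d\ge5$, and assume that $\mu$ has a finite moment of order $2+\delta$ for some $\delta>0$. Then $p_c(\G)$ is almost surely constant, and
\[p_c(\G)<1\qquad\text{if and only if}\qquad d\in\{5,6\}.\]
\end{maintheorem}

By the comparison inequalities between the random-cluster model and percolation~\cite[Section 3.4]{Grimmett}, it follows that the Ising model on $\G$ has spontaneous magnetisation at low temperatures if $d\in\{5,6\}$, and at no positive temperature if $d\ge7$.

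To prove that $p_c<1$ one has to exclude closed separating sets of every size and shape, and not only single edges. Given a percolation configuration on $\G$, a \emph{barrier} is a colouring of the vertices of $\G$ in red and blue such that every bichromatic edge is closed, and every vertex is joined by a monochromatic path in $\G$ either to $0$ or to infinity.

\begin{maintheorem}\label{thm:low}
Let $d\in\{5,6\}$ and let $\mu$ be as in Theorem~\ref{thm:main}. There exist $p_0<1$ and $c,C>0$ such that for percolation on $\G$ with parameter $p\ge p_0$ and for all $R\ge1$,
\[\PP(\text{some barrier has a bichromatic edge at distance at least $R$ from $0$})\quad\le\quad CR^{-c}.\]
Moreover, almost surely there is exactly one infinite open cluster.
\end{maintheorem}

In the remaining dimensions single edges are enough to prevent percolation.

\begin{maintheorem}\label{thm:high}
Let $d\ge7$ and let $\mu$ have mean $1$ and variance $\sigma^2\in(0,\infty)$. Almost surely there are infinitely many $n$ such that deleting the edge $\{X_n,X_{n+1}\}$ from $\G$ leaves $0$ in a finite component.
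\end{maintheorem}

Adding finitely many edges to a graph does not change $p_c$, so $p_c(\G)$ is constant by Kolmogorov's zero-one law. Theorem~\ref{thm:main} thus follows from Theorems~\ref{thm:low} and~\ref{thm:high}.

The inequality $p_c<1$ was known for two other graphs made of random walk paths. Benjamini and M\"uller~\cite{BM} proved it for the trace of a transient supercritical branching random walk on a Cayley graph, where the indexing tree already has $p_c<1$. R\'ath and Sapozhnikov~\cite{RS} proved it for random interlacements, which have positive density in $\Z^d$. The graph $\G$ has neither feature.

Separating edges of the trace of a critical BRW play a central role in the work of Ben Arous, Cabezas and Fribergh~\cite{BCF} on random walk on the trace for $d>14$. For $d\in\{5,6,7\}$, Ishak~\cite{Ishak} recently proved that the non-intersection probability of two BRWs decays at least polynomially, with an unspecified exponent. For Theorem~\ref{thm:low} we need to know that the exponent for two-sided trees is strictly larger than $8-d$. We prove this, at all mesoscopic scales, in Lemma~\ref{lem:nonint}.

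\subsection{Further directions}

It would be interesting to understand percolation on $\G$ at and near $p_c$ in dimensions $5$ and $6$, starting with whether there is an infinite cluster at $p_c$. Another question concerns the trace of only one side of the tree. Our proof of Theorem~\ref{thm:low} uses both sides in an essential way, and we do not know whether one side is enough when $d=5$.

\subsection{Overview}

\subsubsection*{Step 1: a two-arm estimate}
For $d\in\{5,6\}$ we show that an annulus with ratio of radii $K$ is crossed by two disjoint parts of the BRW with probability at most about $K^{-\alpha}$, where $\alpha>d$. The starting point is an inequality for hitting probabilities (Lemma~\ref{lem:killed}(i)), which takes the place of the `magic formula' of~\cite{Lawler91,Baran}. It involves the probability $H$ that the bushes along a path avoid a given set, raised to a power $\theta<1$. Summing this inequality over the centre of the annulus gives the exponent $d$. The unused factor $H^{1-\theta}$ then gives the strict inequality.

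\subsubsection*{Step 2: renormalisation}
Suppose that a barrier passes through a ball of radius $KL$. Either it passes through two well separated balls of radius $L$, or it passes through one such ball which is surrounded by an annulus with two arms. The probabilities $v$ and $v'$ of seeing a barrier at the two scales should therefore satisfy $v'\lesssim K^{2d}v^2+K^{d-\alpha}v$, which can be iterated because $\alpha>d$. The difficulty is that the events are not monotone, and the BRW moves back and forth between the regions on which they depend. We let an adversary choose, one at a time, the points at which particles enter a region. The resulting worst-case probabilities multiply over disjoint regions.

\subsubsection*{Step 3: separating edges for $d\ge7$}
We use the second moment method, as Lawler~\cite{Lawler96} did for cut times of a SRW. A second inequality for hitting probabilities (Lemma~\ref{lem:killed}(ii)) shows that the first moment diverges. For $d=7$ this argument leaves no room to spare, so for the second moment we have to glue non-intersection events at different scales while losing only a constant factor.

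\subsection{Organisation}
Section~\ref{sec:prelim} contains notation, the two inequalities for hitting probabilities and the decoupling lemma. We prove the two-arm estimate in Section~\ref{sec:twoarm}, Theorem~\ref{thm:low} in Section~\ref{sec:low} and Theorem~\ref{thm:high} in Section~\ref{sec:high}. Section~\ref{sec:mu} comments on the moment assumption. Some auxiliary estimates are collected in the Appendix.

\section{Some notation and preliminary results}\label{sec:prelim}

\subsection{General notation}

We write $|x|$ for the Euclidean norm, $\br x=1+|x|$, $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$ and $B(r)=B(0,r)$. For $D\subseteq\Z^d$, the set $\partial D$ consists of the points of $D$ with a neighbour outside $D$. The Green's function of SRW is $g$, and that of SRW killed on leaving $D$ is $g_D$. For a function $h$ on $\Z^d$, we write $\bar h(x)$ for its average over the neighbours of $x$. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Constants may depend on $d$, $\mu$ and on parameters that have been fixed.

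\subsection{Further notation regarding BRWs}

Let $f$ be the generating function of $\mu$. The number of children of the first particle of a bush then has generating function $f'$. We often identify a bush with its range, which includes its starting point. If $x$ and $y$ are neighbours, then
\begin{equation}\label{eq:c0}
\PP(\text{a bush at $x$ is contained in $\{x,y\}$})\quad\ge\quad c_0:=f'\left(\tfrac{\mu(0)}{2d}\right)>0.
\end{equation}

For a nearest-neighbour path $\gamma=(\gamma_0,\dots,\gamma_n)$ let $W(\gamma)=(2d)^{-n}$, and let $\wh\gamma$ be $\gamma$ together with independent bushes at $\gamma_0,\dots,\gamma_{n-1}$. The \emph{many-to-one formula} (see e.g.~\cite{LPP}) states that for a finite BRW $T$ from $\gamma_0$ and any $\Phi\ge0$,
\begin{equation}\label{eq:mto}
\EE\Big[\sum_{v\in T}\one\{\text{the ancestral line of $v$ follows $\gamma$}\}\,\Phi(T,v)\Big]\quad=\quad W(\gamma)\,\EE[\Phi(T^\gamma,v^\gamma)].
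\end{equation}
Here $v^\gamma$ is the last particle of the line $\gamma$, and $T^\gamma$ is $\wh\gamma$ with an independent finite BRW started from $v^\gamma$. Decomposing at the most recent common ancestor shows that for $N\ge1$,
\begin{equation}\label{eq:pairs}
\EE[\#\{\text{pairs of particles of $T$ in generations $\le N$ at tree distance $j$}\}]\quad\lesssim\quad N(j+1).
\end{equation}
Given the tree, the positions of such a pair differ by $j$ steps of a SRW.

\subsection{Hitting probabilities and killed walks}

For a finite set $S$, let $u_S(x)$ be the probability that a finite BRW from $x$ meets $S$. Then $u_S=1$ on $S$ and $u_S=F(\bar u_S)$ off $S$, where $F(s)=1-f(1-s)$. The probability that the bushes of $\wh\gamma$ all avoid $S$ is
\[H_S(\gamma):=\quad\prod_{i<n}\one\{\gamma_i\notin S\}\,f'(1-\bar u_S(\gamma_i)).\]
Zhu~\cite{Zhu} expressed $u_S$ through a walk killed by the bushes on one side of a path. The next lemma is a variant of this idea, which compares $u_S$ with fractional powers of $H_S$. Under $\PP_z$, the walk $X$ is a SRW from $z$, and $\tau_S$ is its hitting time of $S$.

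\begin{lemma}\label{lem:killed}
There exists $\theta\in(0,1)$ such that the following hold uniformly in $S$.
\begin{enumerate}[(i)]
\item Let $k(y)=\one\{y\notin S\}f'(1-\bar u_S(y))^\theta$. Kill $X$ with probability $1-k(y)$ at each visit to $y$, and let $X_\dagger$ be the site where it is killed. Then $1-k\gtrsim\bar u_S$, and for all $z$,
\[\EE_z[\bar u_S(X_\dagger);\ X\text{ is killed}]\quad\lesssim\quad u_S(z).\]
\item If $z$ is neither in $S$ nor adjacent to $S$, then
\[u_S(z)\quad\lesssim\quad\EE_z\big[H_S(X[0,\tau_S])^{1/2};\ \tau_S<\infty\big].\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u_S$. The function $a(s)=1-f'(1-s)$ is concave and strictly increasing on $[0,1]$, with $a(0)=0$ and $a'(0)=\sigma^2$, so $a(s)\asymp s$. We have $F(s)=s(1-a_1(s))$, where $a_1(s)=\int_0^1a(ts)\,dt$. The ratio $a_1/a$ is continuous on $(0,1]$, takes values in $[\frac12,1)$ and tends to $\frac12$ at $0$. Hence $a/2\le a_1\le\theta_0a$ for some $\theta_0<1$.

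(i) Fix $\theta\in(\theta_0,1)$. Off $S$ we have $1-k\ge\theta a(\bar u)\gtrsim\bar u$. It follows that
\[u\quad=\quad\bar u\,(1-a_1(\bar u))\quad\ge\quad k\bar u+(1-\theta_0/\theta)(1-k)\bar u.\]
The inequality between the two ends also holds on $S$, where $u=1$ and $k=0$. Iterating it gives the claim.

(ii) For $s\le s_0:=1-\mu(0)/(2d)$ we have $1-a(s)\ge c_0$, so
\[(1-a_1(s))^2\quad\le\quad1-a(s)+a(s)^2/4\quad\le\quad(1-a(s))e^{Cs^2}.\]
Since $s-F(s)\gtrsim s^2$, for large enough $C'$ the convex function $w(s)=se^{C's}$ satisfies $w(F(s))\le(1-a(s))^{1/2}w(s)$ on $[0,s_0]$. Every site that $X$ visits before $\tau_S$ has a neighbour outside $S$, where $u\le1-\mu(0)$. Thus $\bar u\le s_0$ at these sites. By Jensen's inequality, $H_S(X[0,n])^{1/2}w(u(X_n))$ stopped at $\tau_S$ is a bounded submartingale. It tends to $0$ on $\{\tau_S=\infty\}$, because $u$ vanishes at infinity. This proves the claim.
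\end{proof}

\subsection{Pieces and decoupling}

Let $D\subseteq\Z^d$ be finite. A \emph{$D$-piece} from $z\in D$ is a finite BRW from $z$ in which particles born outside $D$ are \emph{frozen}, that is, have no children. Its \emph{range} is the set of positions of its particles in $D$. The \emph{trace} of a list of $D$-pieces is the graph formed by their ranges and by the edges inside $D$ that they traverse.

A \emph{feeding} of $D$ is a random list $P_1,\dots,P_N$ of bounded length, adapted to some filtration $(\mathcal F_i)$, of the following kind. The event $\{N\ge i\}$ and a point $z_i\in\partial D$ are $\mathcal F_{i-1}$-measurable, and given $\mathcal F_{i-1}$, the term $P_i$ is a $D$-piece from $z_i$. A \emph{property} on $D$ is a set $\mathsf E$ of lists of $D$-pieces which is invariant under reordering and whose members have bounded length. Its \emph{value} is
\[\val(\mathsf E):=\quad\sup_{\text{feedings}}\PP\big((P_1,\dots,P_N)\in\mathsf E\big).\]

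If $D\subseteq U$, then a list of $U$-pieces started outside $D$ \emph{induces} a list of $D$-pieces, one for each particle in $D$ whose parent is not in $D$. The trace of the induced list is the restriction to $D$ of the original trace.

\begin{lemma}\label{lem:decouple}
Let $D_1,\dots,D_k$ be disjoint subsets of a finite set $U$, and let $\mathsf E_j$ be a property on $D_j$. Consider a feeding of $U$, or a single $U$-piece, with all starting points outside $\bigcup_jD_j$. Then
\[\PP(\text{for every $j$ the list induced on $D_j$ is in $\mathsf E_j$})\quad\le\quad\prod_j\val(\mathsf E_j).\]
If $k=1$ and the empty list is not in $\mathsf E_1$, then the right-hand side may be multiplied by the probability that $D_1$ is visited.
\end{lemma}

\begin{proof}
Set $V_j(\ell)=0$ for lists $\ell$ longer than every member of $\mathsf E_j$. By backward induction on the length, set
\[V_j(\ell)=\quad\max\Big(\one\{\ell\in\mathsf E_j\},\ \max_{z\in\partial D_j}\EE[V_j(\ell,P^z)]\Big),\]
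where $P^z$ is a $D_j$-piece from $z$. The feeding which always makes the maximising choice shows that $V_j(\emptyset)\le\val(\mathsf E_j)$.

Explore the $U$-pieces one after another. At each step pick an unexplored particle that is not frozen. If it is outside $\bigcup_jD_j$, reveal its children. If it is in $D_j$, then it has just entered $D_j$, and we reveal its whole $D_j$-piece and append it to a list $\ell_j$. The exploration ends after finitely many steps, and each step changes at most one list. Hence $\prod_jV_j(\ell_j)$ is a bounded supermartingale, which gives the first claim. For the second claim, start the supermartingale when a particle first enters $D_1$.
\end{proof}

\section{Proof of the two-arm estimate}\label{sec:twoarm}

In this section $d\in\{5,6\}$. Let $R=Kr$ and $A=B(R)\setminus B(r)$. The set $\partial A$ consists of an inner and an outer boundary. An $A$-piece \emph{crosses} if it starts on one of them and has a particle on the other. Let $\Two(A,M)$ be the set of lists that have at most $Mr^3$ pieces from the inner boundary, have at most $MR^3$ pieces from the outer boundary, and contain two crossing pieces with disjoint ranges.

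\begin{proposition}\label{pro:twoarm}
There exist $\alpha>d$ and $K_*$ such that for all $r\ge K\ge K_*$ and $M\ge1$,
\[\val(\Two(A,M))\quad\lesssim\quad M^2K^{-\alpha}.\]
\end{proposition}

Let $\eps\in(0,\frac1{10}]$ be a constant to be chosen later, and set
\[b=K^\eps,\qquad\rho=br,\qquad s_1=R/b^3,\qquad s_2=R/b.\]
For $i=1,2$, let $\nu_i$ be the measure that gives mass $\rho^{2-d}s_i^{-2}W(\gamma)$ to every path $\gamma$ in $B(4s_i)$ which has $s_i\le|\gamma_0|\le2s_i$ and ends at its first visit to $B(\rho)$. We write $\wh\gamma^A$ for the part of the range of $\wh\gamma$ that remains in $A$ when particles born outside $A$ are frozen.

\subsection{Reduction to two paths}

The first lemma lets us forget where a crossing piece starts and in which direction it crosses.

\begin{lemma}\label{lem:dominate}
Let $\Phi\ge0$ be a decreasing function of sets, let $P$ be an $A$-piece from $z\in\partial A$, and let $i\in\{1,2\}$. Then
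\[\EE[\Phi(\text{range of }P);\ P\text{ crosses}]\quad\lesssim\quad|z|^{-3}K^{4-d}\int\EE[\Phi(\wh\gamma^A)]\,\nu_i(d\gamma).\]
\end{lemma}

\begin{proof}
Fix an integer $t\in[s_i+1,2s_i]$. Let $\Gamma_t$ be the set of paths in $B(2t)$ that start on $\partial B(t)$ and end at their first visit to $B(\rho)$. For $y\in\partial B(t)$, let $e(y)$ be the probability that SRW from $y$ leaves $B(2t)$ before returning to $B(t)$. By~\eqref{eq:ruin}, $e(y)\lesssim1/t$.

Suppose that $z$ is on the outer boundary and that $P$ crosses. Take an ancestral line that reaches the inner boundary, and stop it at its first visit to $B(\rho)$. Let $w$ be its last point outside $B(2t)$, and let $\gamma\in\Gamma_t$ be the part that starts at the next visit to $B(t)$. The range of $P$ contains $\wh\gamma^A$. We sum over all lines of this form using~\eqref{eq:mto}. By reversing the part between $w$ and $\gamma_0$ and using~\eqref{eq:boundarygreen}, the possible parts before $\gamma$ have total weight at most $\max_wg_A(z,w)e(\gamma_0)\lesssim R^{1-d}t^{-1}$. By Lemma~\ref{lem:hit}, the last particle of $\gamma$ has a descendant on the inner boundary with probability $\lesssim r^{d-4}\rho^{2-d}$.

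Suppose instead that $z$ is on the inner boundary. Take a line that reaches the outer boundary, and stop it when it first leaves $B(2t)$. Let $\gamma\in\Gamma_t$ be the reversal of the part between its last visit to $B(\rho)$ and its last visit to $B(t)$. Again the range of $P$ contains $\wh\gamma^A$. The earlier parts have total weight $\lesssim r^{-1}\rho^{2-d}$ by~\eqref{eq:ruin}, and the later parts have total weight $e(\gamma_0)$. The last particle has a descendant on the outer boundary with probability $\lesssim R^{-2}$.

We have $R^{1-d}r^{d-4}=R^{-3}K^{4-d}$, and $r^{-1}R^{-2}\le r^{-3}K^{4-d}$ because $d\le6$. So in both cases the expectation in the lemma is
\[\lesssim\quad|z|^{-3}K^{4-d}\rho^{2-d}t^{-1}\sum_{\gamma\in\Gamma_t}W(\gamma)\EE[\Phi(\wh\gamma^A)].\]
The sets $\Gamma_t$ are disjoint, so averaging over $t$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:nonint}
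If $\eps$ is small enough, then there is $c>0$ such that for all large $K$ and all $r\ge K$,
\[I:=\quad\iint\PP(\wh\gamma^A\cap\wh\pi^A=\emptyset)\,\nu_1(d\gamma)\nu_2(d\pi)\quad\lesssim\quad K^{-(8-d)-c},\]
where the bushes on the two paths are independent.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pro:twoarm}]
We may assume that the feeding respects the two bounds on the number of pieces, so that $\sum_j|z_j|^{-3}\lesssim M$. We bound the expected number of pairs $i<j$ such that $P_i$ and $P_j$ cross and have disjoint ranges. First apply Lemma~\ref{lem:dominate} with $\nu_2$ to $P_j$ given $\mathcal F_{j-1}$, and sum over $j$. The resulting bound is a decreasing function of the range of $P_i$. We can therefore apply the lemma with $\nu_1$ to $P_i$, and sum over $i$. This gives a bound of order $M^2K^{8-2d}I\lesssim M^2K^{-d-c}$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:nonint}. The measure $\nu_i$ is at most $CK^4$ times the law of a SRW started uniformly in $\{s_i\le|y|\le2s_i\}$ and stopped on hitting $B(\rho)$. An event which has probability $\lesssim K^{-20}$ for two such walks and their bushes therefore contributes $\lesssim K^{-12}$ to our integrals. We call such events \emph{negligible}.

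\subsection{Removing the freezing}

Call $\wh\gamma$ \emph{tame} if it is contained in $B(bs_1)\setminus B(r)$, and at most $b\rho^2$ of its particles are the first on their ancestral line to lie in $B(\rho)$. We claim that
\begin{equation}\label{eq:tame}
I\quad\le\quad2\iint\EE[H_{\wh\gamma}(\pi);\ \wh\gamma\text{ is tame}]\,\nu_1(d\gamma)\nu_2(d\pi)+CK^{-12}.
\end{equation}

By~\eqref{eq:occupation}, outside a negligible event both paths spend at most $\sqrt b\,t^2$ steps in $B(t)$ for every $t=2^j\rho\le2R$, $j\ge0$. Fix two such paths. Then $\sum_i|\gamma_i|^{2-d}\lesssim\sqrt b\,\rho^{4-d}$, and $\gamma$ has length $\lesssim\sqrt b\,s_1^2$. By Lemma~\ref{lem:hit}, the expected number of bushes of $\wh\gamma$ that meet $B(r)$ or leave $B(bs_1)$ is $\lesssim b^{-1/2}$. In the same way, the expected number of bushes of $\wh\pi$ that leave $A$ is $\lesssim b^{-1/2}$. A bush at $x\notin B(\rho)$ has on average $\sigma^2\PP_x(\tau_{B(\rho)}<\infty)\lesssim(\rho/|x|)^{d-2}$ particles that are the first on their line in $B(\rho)$. Summed along $\gamma$, this is $\lesssim\sqrt b\,\rho^2$.

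Now condition on $\{\wh\gamma^A\cap\wh\pi^A=\emptyset\}$. Given all bushes but one, this event has probability either $0$ or at least $c_0$, by~\eqref{eq:c0}. So the conditioning multiplies the expectation of a nonnegative function of one bush by at most $1/c_0$. By Markov's inequality, with conditional probability $1-O(b^{-1/2})$ the set $\wh\gamma$ is tame and $\wh\pi\subseteq A$. In that case no particle is frozen, so $\wh\gamma\cap\wh\pi=\emptyset$. This proves~\eqref{eq:tame}.

\subsection{Most scales give a chance to intersect}

Say that a set $S$ is \emph{thick at $x$} if $u_S\ge b^{-3}\rho^{-2}$ on $B(x,3\rho)$. The next lemma is a multiscale argument of the type used in~\cite{Lawler96} and~\cite{Ishak}.

\begin{lemma}\label{lem:scales}
There exists $\kappa>0$, not depending on $\eps$, such that outside a negligible event $H_{\wh\gamma}(\pi)\le K^{-\kappa}$ and $\wh\gamma$ is thick at $0$.
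\end{lemma}

\begin{proof}
Consider the scales $t=2^j\rho\in[4\rho,s_1/2]$. Their number $n$ is at least $\frac12\log_2K$. Fix a small $\eta>0$. For a walk with bushes which hits $B(t)$, look at the $\lceil\eta t^2\rceil$ steps that follow the hitting time. Call $t$ \emph{good} if the walk stays within distance $t/10$ of the hitting point during these steps, and one of the bushes attached to them contains a set $S\subseteq B(2t)$ with $\Cp(S)\ge c(\eta t)^{d-4}$. Here $\Cp$ and $c$ are as in Lemma~\ref{lem:cap}. Otherwise call $t$ \emph{poor}.

By Doob's inequality and Lemma~\ref{lem:cap}(ii), the conditional probability that $t$ is poor, given the past at the hitting time, is at most $p_\eta:=C\eta+e^{-c/\eta}$. Whether $t$ is poor is decided before the walk hits $B(t/2)$. So any $j$ given scales are all poor with probability at most $p_\eta^j$.

Choose $\eta$ so small that $2^np_\eta^{n/4}\le K^{-20}$. Outside a negligible event, at least $n/2$ scales are then good for both $\wh\gamma$ and $\wh\pi$. For such a scale, Lemma~\ref{lem:cap}(i) gives $u_{\wh\gamma}\gtrsim\eta^{d-4}t^{-2}$ on $B(2t)$. The corresponding steps of $\pi$ therefore contribute a factor at most $\exp(-c\eta^{d-3})$ to $H_{\wh\gamma}(\pi)$. Different scales use different steps, and the first claim follows.

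For the second claim use a smaller $\eta$, depending on $\eps$, for which it is negligible that all scales in $[4\rho,b\rho]$ are poor for $\wh\gamma$. One good scale among these gives $u_{\wh\gamma}\gtrsim\eta^{d-4}(b\rho)^{-2}$ on $B(3\rho)$. This is at least $b^{-3}\rho^{-2}$ for large $K$.
\end{proof}

\subsection{Concluding the proof of Lemma~\ref{lem:nonint}}

Let $\theta$ be as in Lemma~\ref{lem:killed}. By~\eqref{eq:tame} and Lemma~\ref{lem:scales},
\begin{equation}\label{eq:ItoI}
I\lesssim K^{-\kappa(1-\theta)}I_\theta+K^{-12},\quad\text{where}\quad I_\theta=\iint\EE[H_{\wh\gamma}(\pi)^\theta;\ \wh\gamma\text{ tame, thick at }0]\,d\nu_1d\nu_2.
\end{equation}

Translate so that $\gamma$ starts at $0$. The integral over its starting point becomes a sum over the centre $x$ of the annulus, with $s_1\le|x|\le2s_1$. For every such $x$, the path $\pi$ starts in $Z=\{z:s_2/2\le|z|\le3s_2\}$.

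Let $\Rg$ be the range of a finite BRW from $0$. In~\eqref{eq:mto} we have $T^\gamma=\wh\gamma$ with probability $\mu(0)$. So the sum over $\gamma$ is at most $1/\mu(0)$ times the expectation of a sum over the particles that are the first on their line in $B(x,\rho)$. By tameness we only need to count trees with at most $b\rho^2$ such particles and for which the event $\Omega=\{\Rg\subseteq B(2bs_1),\ \Rg\not\subseteq B(s_1/2)\}$ holds. Hence
\begin{equation}\label{eq:Itheta}
I_\theta\ \lesssim\ \frac{\rho^{4-2d}}{s_1^2s_2^2}\,b\rho^2\ \EE\Big[\one_\Omega\sum_{z\in Z}\ \sum_{x:\,\Rg\text{ thick at }x}\PP_z\big(X\text{ reaches $B(x,\rho)$ alive}\big)\Big],
\end{equation}
where $X$ is killed as in Lemma~\ref{lem:killed}(i) with $S=\Rg$.

If $\Rg$ is thick at $x$, then $1-k\gtrsim\bar u_\Rg\ge b^{-3}\rho^{-2}$ on $B(x,2\rho)$. A walk that has reached $B(x,\rho)$ stays in $B(x,2\rho)$ for $c\rho^2$ more steps with probability at least $\frac12$. So it is killed in $B(x,2\rho)$ with probability $\gtrsim b^{-3}$, and
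\[\PP_z\big(X\text{ reaches $B(x,\rho)$ alive}\big)\quad\lesssim\quad b^6\rho^2\,\EE_z[\bar u_\Rg(X_\dagger);\ X_\dagger\in B(x,2\rho)].\]
By Lemma~\ref{lem:killed}(i), the sum over $x$ in~\eqref{eq:Itheta} is therefore $\lesssim b^6\rho^{d+2}u_\Rg(z)$. By Lemma~\ref{lem:hit} we have $\PP(\Omega)\lesssim s_1^{-2}$, and $u_\Rg(z)\lesssim s_2^{-2}$ on $\Omega$. Since $|Z|\lesssim s_2^d$, we get
\[I_\theta\quad\lesssim\quad b^7\rho^{8-d}s_1^{-4}s_2^{d-4}\quad\le\quad b^{22}K^{-(8-d)}.\]
Choosing $\eps\le\kappa(1-\theta)/44$ and using~\eqref{eq:ItoI} finishes the proof.\qed

\section{Proof of Theorem~\ref{thm:low}}\label{sec:low}

In this section $d\in\{5,6\}$. We realise the percolation as the restriction of an independent configuration $\omega$ on all edges of $\Z^d$. A subgraph of $D=B(x,4L)$ is \emph{$(x,L)$-bad} if its vertices can be coloured red and blue so that
\begin{enumerate}[(a)]
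\item every bichromatic edge of the subgraph is closed;
\item every vertex is joined to $\partial D$ by a monochromatic path in the subgraph;
\item some bichromatic edge has an endpoint in $B(x,L)$.
\end{enumerate}
Conditions (a) and (b) are preserved when we restrict to a ball contained in $D\setminus\partial D$.

Let $\alpha$ be as in Proposition~\ref{pro:twoarm}. Choose an integer $J$ and $c_1\in(0,1)$ with $\alpha(1-4/J)\ge d+2c_1$, and let $\chi=\min(c_1/80,\delta/30)$. Starting from a large $L_0$, define
\[K_n=L_n^\chi,\qquad L_{n+1}=K_nL_n,\qquad m_n=K_n^{c_1/(8J)}.\]
Note that $K_{n+1}=K_n^{1+\chi}$, so that $m_{n+1}^{4J}\le K_n^{c_1}$. By the moment assumption,
\begin{equation}\label{eq:bigfamily}
\mu\big((L_n^2,\infty)\big)\quad\lesssim\quad L_n^{-4-2\delta}\quad\le\quad L_n^{-4}K_n^{-60}.
\end{equation}
Fix a set $\mathcal Y_n\subseteq\Z^d$ which meets every ball $B(x,L_n)$ and has $\lesssim K_n^d$ points in every ball of radius $11L_{n+1}$.

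Given $\omega$, let $\Bad_n(x)$ be the set of lists of at most $m_nL_n^3$ pieces in $B(x,4L_n)$ whose trace is $(x,L_n)$-bad. Its value is a function of the restriction of $\omega$ to this ball. Let
\[v_n:=\quad\EE\big[\val(\Bad_n(x))\big],\]
which does not depend on $x$.

\subsection{The recursion}

\begin{lemma}\label{lem:recursion}
If $L_0$ is large enough, then for all $n$ and $p$,
\[v_{n+1}\quad\le\quad C\left(K_n^{2d}v_n^2+K_n^{-c_1}v_n+K_n^{-50}\right),\]
where $C$ does not depend on $n$, $p$ or $L_0$.
\end{lemma}

\begin{proof}
Write $L,K,m$ for $L_n,K_n,m_n$, and $L',m'$ for $L_{n+1},m_{n+1}$. Fix $\omega$, and consider a feeding of $U=B(4L')$ with at most $m'L'^3$ pieces. Let $r_j=10L(K/10)^{j/J}$ for $0\le j\le J$, so that $r_J=L'$. For $y\in\mathcal Y:=\mathcal Y_n\cap B(2L')$ let $A_j(y)=B(y,r_j)\setminus B(y,r_{j-1})$.

\emph{The number of entering particles.} By~\eqref{eq:boundarygreen}, a $U$-piece from $\partial U$ has on average $\lesssim L'$ particles. By~\eqref{eq:bigfamily}, the probability that some particle has more than $L^2$ children is $\lesssim m'K^{-56}$. Lemma~\ref{lem:budget}, Markov's inequality and a union bound now show that the following hold outside an event of probability $\lesssim m'K^{-56}+K^de^{-cm}\lesssim K^{-50}$.
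\begin{itemize}
\item For every $y\in\mathcal Y_n$ with $B(y,4L)\subseteq B(3L')$, the list induced on $B(y,4L)$ has at most $mL^3$ pieces. Here we use that $m'K^{4-d}\le1$.
\item For every $y\in\mathcal Y$ and every $j$, the list induced on $A_j(y)$ satisfies the bounds on the number of pieces in $\Two(A_j(y),m'^2)$.
\end{itemize}

\emph{The two cases.} Assume these bounds, and suppose that the trace is $(0,L')$-bad. Fix a colouring that shows this. Take a bichromatic edge $e$ with an endpoint in $B(L')$, and $y\in\mathcal Y$ within distance $L$ of that endpoint. Then the list induced on $B(y,4L)$ is in $\Bad_n(y)$. Let $A=B(y,L')\setminus B(y,10L)$.

If some bichromatic edge has an endpoint in $A$, take $y'\in\mathcal Y_n$ within distance $L$ of that endpoint. Then $B(y',4L)$ is contained in $B(3L')$ and is disjoint from $B(y,4L)$, and the list induced on it is in $\Bad_n(y')$.

Otherwise every induced $A$-piece has a monochromatic range. Applying (b) to the two endpoints of $e$, we see that both colours appear in every $A_j(y)$. Let $j_0$ be the largest $j$ such that $A_j(y)$ is visited by a red $A$-piece from the inner boundary, with $j_0=0$ if there is none. For $j<j_0$, this piece contains a crossing $A_j(y)$-piece. If $j_0<J$, then a red vertex of $A_{j_0+1}(y)$ belongs to an $A$-piece from the outer boundary. That piece contains a crossing $A_j(y)$-piece for every $j>j_0+1$. The same holds for blue. Pieces of different colours have disjoint ranges, so the list induced on $A_j(y)$ is in $\Two(A_j(y),m'^2)$ for at least $J-4$ values of $j$.

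\emph{Conclusion.} We apply Lemma~\ref{lem:decouple} in both cases, use Proposition~\ref{pro:twoarm}, and take the supremum over feedings. This gives
\begin{align*}
\val(\Bad_{n+1}(0))\quad\lesssim\quad&\sum_{y,y'}\val(\Bad_n(y))\val(\Bad_n(y'))\\
&+\sum_y\val(\Bad_n(y))\big(m'^4K^{-\alpha/J}\big)^{J-4}+K^{-50}.
\end{align*}
The first sum has $\lesssim K^{2d}$ terms, and the two factors in each term depend on disjoint parts of $\omega$. The second sum has $\lesssim K^d$ terms, and the last factor in each is at most $K^{-d-c_1}$. Taking the expectation over $\omega$ finishes the proof.
\end{proof}

If $v_n\le K_n^{-40}$, then the lemma gives $v_{n+1}\le3CK_n^{-40-c_1}$. Since $40\chi\le c_1/2$, this is at most $K_{n+1}^{-40}$ when $L_0$ is large. Fix such an $L_0$. A bad graph contains a closed edge, so $v_0\lesssim L_0^d(1-p)$. Hence there is $p_0<1$ such that for $p\ge p_0$,
\begin{equation}\label{eq:vn}
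v_n\quad\le\quad K_n^{-40}\qquad\text{for all }n.
\end{equation}

\subsection{Passing to the infinite BRW}

\begin{lemma}\label{lem:infinite}
If $p\ge p_0$ and $9L_n\le|x|\le11L_{n+1}$, then the restriction of $\G$ to $D=B(x,4L_n)$ is $(x,L_n)$-bad with probability $\lesssim K_n^{-10}$.
\end{lemma}

\begin{proof}
Write $L=L_n$, $K=K_n$ and $R=K^{10}L$. First consider a $B(R)$-piece from $0$. Let $\mathcal B$ be the event that its trace in $D$ is bad, and let $Z$ be its number of frozen particles. The piece has on average $\lesssim R^2$ particles, so $\EE[Z^2]\lesssim R^2$. It visits $D$ with probability $\lesssim L^{-2}$. By Lemmas~\ref{lem:decouple} and~\ref{lem:budget}, together with~\eqref{eq:bigfamily} and~\eqref{eq:vn},
\[\PP(\mathcal B)\quad\lesssim\quad L^{-2}v_n+e^{-cm_n}+R^2L^{-4}K^{-60}\quad\lesssim\quad L^{-2}K^{-40}.\]

Now freeze the particles of the infinite BRW, including the spine, when they leave $B(R)$. By~\eqref{eq:mto}, the result has the law of the above piece weighted by $Z$. So its trace in $D$ is bad with probability $\EE[Z\one_{\mathcal B}]\lesssim R\,\PP(\mathcal B)^{1/2}\lesssim K^{-10}$.

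It remains to bound the probability that a descendant of a frozen particle visits $D$. There are on average $\EE[Z^2]\lesssim R^2$ frozen particles. By Lemma~\ref{lem:hit}, each of those off the spine has such a descendant with probability $\lesssim L^{d-4}R^{2-d}$. If the spine is frozen at $y_0$, then the rest of the spine and its bushes meet $D$ with probability
\[\lesssim\quad(L/R)^{d-2}+L^{d-4}\sum_yg(y-y_0)\br{y-x}^{2-d}\quad\lesssim\quad(L/R)^{d-4}.\]
The total is $\lesssim(L/R)^{d-4}\le K^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Suppose that a barrier has a bichromatic edge with an endpoint $a$ such that $10L_n\le|a|<10L_{n+1}$. Take $x\in\mathcal Y_n$ within distance $L_n$ of $a$. Since $0\notin B(x,4L_n)$, the restriction of $\G$ to this ball is $(x,L_n)$-bad. By Lemma~\ref{lem:infinite} and a union bound, this happens with probability $\lesssim K_n^{d-10}\le L_n^{-4\chi}$. Summing over all $n$ with $10L_{n+1}>R$ proves the displayed bound. In particular, almost surely there is a bounded set that contains the bichromatic edges of all barriers. We work on this event.

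Let $S$ be a union of open clusters which is connected in $\G$ and which either contains $0$ or is infinite. Colour the infinite components of $\G\setminus S$ blue and all other vertices red. The red set is connected, and every bichromatic edge has exactly one endpoint in $S$ and so is closed. Hence this colouring is a barrier.

Suppose that all open clusters are finite. Let $S$ be the union of the clusters of $X_0,\dots,X_N$. Then the red set is finite, so the spine traverses a bichromatic edge after time $N$. For large $N$ this is impossible, by transience.

Suppose that there are two infinite open clusters, and let $S$ be one of them. Then both colours occur infinitely often. There are finitely many bichromatic edges, and each is traversed finitely often. Removing the corresponding edges from Kesten's tree leaves one component that contains all but finitely many particles, and this component is monochromatic. This is a contradiction.
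\end{proof}

\section{Proof of Theorem~\ref{thm:high}}\label{sec:high}

In this section $d\ge7$. Let $Y$ and $Y'$ be independent SRWs, where $Y_0=0$ and $Y'_0$ is a uniformly chosen neighbour of $0$, and attach an independent bush at each of their steps. Let $\A_i$ be the union of $\{Y_{i+1}\}$ and the bush at $Y_i$, and define $\A'_j$ in the same way. For a set $\Gamma$ of pairs of indices, let
\[E(\Gamma):=\quad\{\A_i\cap\A'_j=\emptyset\text{ for all }(i,j)\in\Gamma\}.\]
We write
\[E_n=E([0,n)^2),\qquad q(n)=\PP(E_n),\qquad q_\infty(n)=\PP\big(E([0,n)\times[0,\infty))\big).\]
Both sequences are non-increasing. The event $E_n$ depends on the two walks only up to time $n$.

\subsection{Divergence of the first moment}

\begin{lemma}\label{lem:diverge}
We have $\sum_nq(n)=\infty$.
\end{lemma}

\begin{proof}
Let $\Rg$ and $\Rg'$ be the ranges of independent finite BRWs from $0$, and let
\[Q_N:=\quad\EE\big|(\Rg-\Rg')\cap B(\sqrt N)\big|\quad=\quad\sum_{z\in B(\sqrt N)}\EE[u_\Rg(z)].\]
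Let $\ell(z)$ be the number of pairs of particles in generations $\le N$, one from each BRW, whose positions differ by $z$. Then $\sum_{z\in B(\sqrt N)}\EE[\ell(z)]\gtrsim N^2$. By~\eqref{eq:pairs} and since $d\ge7$,
\[\sum_z\EE[\ell(z)^2]\quad\lesssim\quad N^2\sum_{j,j'\le2N}\frac{(j+1)(j'+1)}{(j+j'+1)^{d/2}}\quad\lesssim\quad N^{5/2}.\]
The Cauchy-Schwarz inequality gives $Q_N\gtrsim N^{3/2}$.

We now bound $Q_N$ from above. The expected number of $z\in B(\sqrt N)$ in or adjacent to $\Rg$ is $\lesssim N$. For the other $z$ we apply Lemma~\ref{lem:killed}(ii), sum over the particles $v$ located at $X_{\tau_\Rg}$, and use~\eqref{eq:mto}. Let $n$ be the generation of $v$, and let $n'=\tau_\Rg\ge1$. Reverse both paths and translate their common endpoint to $0$. The ancestral line of $v$ becomes $Y[0,n]$, with bushes at $Y_1,\dots,Y_n$. The path $X[0,n'-1]$ becomes $Y'[0,n'-1]$, and the condition on $z$ becomes $|Y_n-Y'_{n'-1}|\le\sqrt N$.

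Let $j=\lfloor(n\wedge n')/2\rfloor$. Let $\Xi_j$ be the conditional probability, given $Y$, $Y'$ and the bushes of $Y$, that $\A'_0,\dots,\A'_{j-1}$ all avoid $\{Y_0,Y_1\}\cup\A_1\cup\dots\cup\A_{j-1}$. Then $H_\Rg(X[0,n'])\le\Xi_j$, and $\EE[\Xi_j]\le q(j)/c_0$ by~\eqref{eq:c0}. The difference $Y_n-Y'_{n'-1}$ involves at least $(n\vee n')-1$ steps on which $\Xi_j$ does not depend. Hence, using Jensen's inequality,
\[Q_N\quad\lesssim\quad N+\sum_{n\ge0}\sum_{n'\ge1}q\left(\left\lfloor\tfrac{n\wedge n'}2\right\rfloor\right)^{1/2}\min\Big(1,\big(\tfrac N{n\vee n'}\big)^{d/2}\Big).\]
If $q$ were summable, then by monotonicity $q(j)=o(1/j)$. The right-hand side would then be $o(N^{3/2})$, which contradicts the lower bound.
\end{proof}

\subsection{Gluing non-intersection events}

Write $\phi(x)=\br x^{-4}$, and for a set of pairs $\Delta$ let $I(\Delta)=\sum_{(i,j)\in\Delta}\phi(Y_i-Y'_j)$. Say that a pair $(i,j)$ \emph{touches} if $|Y_i-Y'_j|<3$.

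\begin{lemma}\label{lem:add}
For any $\Gamma$ and $\Delta$, on the event that no pair in $\Delta$ touches we have
\[\PP(E(\Gamma\cup\Delta)\mid Y,Y')\quad\ge\quad e^{-CI(\Delta)}\,\PP(E(\Gamma)\mid Y,Y').\]
\end{lemma}

\begin{proof}
By adding the pairs one at a time, we may assume that $\Delta=\{(i,j)\}$. Condition also on all bushes other than those at $Y_i$ and $Y'_j$. With probability at least $c_0^2$ we have $\A_i=\{Y_i,Y_{i+1}\}$ and $\A'_j=\{Y'_j,Y'_{j+1}\}$. In that case these two sets are disjoint, and $E(\Gamma)$ holds if it is possible at all. By Lemma~\ref{lem:hit}(iii), the probability that $\A_i$ meets $\A'_j$ given $E(\Gamma)$ is therefore at most $\min(1-c_0^2,\,C\phi(Y_i-Y'_j))$. The claim follows.
\end{proof}

Let $\lambda\in[0,1)$, and let $\zeta$ be an independent geometric variable with $\PP(\zeta\ge n)=\lambda^n$ for $n\ge0$. Let $h(x)$ be the probability of $E([0,\zeta)\times[0,\infty))$ when $Y'$ is started from $x$. Dropping the constraints on $\A'_0$ shows that $h\le\bar h$. Let $h_t=\max_{|x|^2\le t}h(x)$. For a constant $\beta\ge2$ and integers $k\ge1$, let
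\[q^*(k):=\max_{1\le m\le k}(m/k)^\beta q(m),\qquad h^*(k):=\max_{M\ge k}(k/M)^\beta h_M,\]
where the maxima are over integers. By definition,
\begin{equation}\label{eq:hgrowth}
h(x)\quad\le\quad h^*(k)\,(1+|x|^2/k)^\beta.
\end{equation}
Let $D_n=\max_{i\le n}(|Y_i|+|Y'_i|)$. We claim that for $n\ge k$,
\begin{equation}\label{eq:moment}
\EE\big[\one_{E_k}(1+D_n/\sqrt n)^{2\beta+1}\big]\quad\lesssim_\beta\quad q^*(k).
\end{equation}
To see this, let $k_l=\lfloor k2^{-l}\rfloor$, and consider those $l$ for which $k_l\ge1$. The oscillations of the walks on $[k_{l+1},k_l]$ have $L^{2\beta+1}$-norm $\lesssim_\beta(k2^{-l})^{1/2}$. They are independent of $E_{k_{l+1}}\supseteq E_k$, and this event has probability $\lesssim_\beta2^{l\beta}q^*(k)$. The oscillations on $[k,n]$ are independent of $E_k$. Since $\beta/(2\beta+1)<\frac12$, Minkowski's inequality gives~\eqref{eq:moment}.

\begin{proposition}\label{pro:glue}
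There exist $\beta\ge2$ and $k_0$ such that uniformly in $k\ge k_0$ and $\lambda\in[0,1)$,
\[q^*(k)\,h^*(k)\quad\lesssim\quad\EE[q_\infty(k+\zeta)].\]
\end{proposition}

\begin{proof}
Let $m\le k\le M$ attain the two maxima. Then $q^*(m)=q(m)$ and $h^*(M)=h_M$. By Lemma~\ref{lem:diverge} the sequence $n^\beta q(n)$ is unbounded, so we can make $m$ as large as we like by increasing $k_0$. We will show that
\begin{equation}\label{eq:gluegoal}
\EE[q_\infty(2M+\zeta)]\quad\gtrsim\quad(m/M)^{C_0}q(m)h_M,
\end{equation}
where $C_0$ does not depend on $\beta$. The proposition follows by taking $\beta\ge C_0$. In the rest of this proof implicit constants may depend on $\beta$.

Let $O=E([2M,2M+\zeta)\times[2M,\infty))$. The pairs in $[0,2M+\zeta)\times[0,\infty)$ that are constrained by neither $E_m$ nor $O$ form two sets. One is $\Delta_1=[0,M)^2\setminus[0,m)^2$. The other, $\Delta_2$, consists of those with $i\vee j\ge M$ and $i\wedge j<2M$. We will bound $I(\Delta_1)$ and $I(\Delta_2)$ on a substantial part of $E_m\cap O$.

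\emph{The pairs in $\Delta_1$.} Let $n=i\vee j$. If $n\ge2m$, then $Y_i-Y'_j$ involves at least $n/2$ steps that are independent of $E_m$. By~\eqref{eq:heat},
\[\EE[\phi(Y_i-Y'_j)\mid E_m]\le Cn^{-2},\qquad\PP((i,j)\text{ touches}\mid E_m)\le Cn^{-d/2},\]
where $C$ does not depend on $\beta$. For $m\le n<2m$ the same bounds hold with constants depending on $\beta$. Indeed, we can replace $E_m$ by $E_{\lfloor m/2\rfloor}$, which has probability at most $3^\beta q(m)$. By Markov's inequality and~\eqref{eq:moment}, there are $C_1$, independent of $\beta$, and $\Lambda=\Lambda(\beta)$ such that the event
\[G=\big\{D_M\le\Lambda\sqrt M,\quad I(\Delta_1)\le C_1\log(M/m)+\Lambda,\quad\text{no pair in $\Delta_1$ touches}\big\}\]
satisfies $\PP(G\mid E_m)\ge\frac12$ when $m$ is large.

Given everything up to time $M$, the probability of $O$ is the expected value of $h$ after $2M$ steps of a SRW from $Y'_M-Y_M$. On $G$ this is $\gtrsim h_M$. This follows from the local limit theorem and from~\eqref{eq:meanvalue} applied at a point where $h_M$ is attained; the inequality $h\le\bar h$ takes care of parity. Hence, for some $c_2=c_2(\beta)>0$,
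\begin{equation}\label{eq:gluelower}
\PP(E_m\cap G\cap O)\quad\ge\quad c_2\,q(m)h_M.
\end{equation}

\emph{The pairs in $\Delta_2$.} We use the following observation. Let $\tau\ge2M$ be a stopping time for $Y'$. Given $Y[0,2M]$, $Y'[0,\tau]$ and the first $m$ bushes of each walk, the probability of $O$ is at most $h(Y'_\tau-Y_{2M})$. Similarly, if $\tau\ge2M$ is a stopping time for $Y$, then the corresponding conditional probability of $O\cap\{\tau\le2M+\zeta\}$ is at most $h(Y'_{2M}-Y_\tau)$, because $\zeta$ is memoryless. We refer to this as restarting at $\tau$.

Let $U=\{D_{2M}\le\Lambda'\sqrt M\}$. Restarting at $2M$ and using~\eqref{eq:hgrowth} and~\eqref{eq:moment}, we get $\PP(E_m\cap O\cap U^c)\lesssim q(m)h_M/\Lambda'$. Fix $\Lambda'$ so that this probability is at most $\frac14c_2q(m)h_M$.

Call $(i,j)\in\Delta_2$ \emph{near} if $|Y_i-Y'_j|\le\sqrt M$. Let $n=i\vee j$, and restart the walk with the larger index at time $n\vee2M$. For a near pair on $U$ the resulting value of $h$ is $\lesssim h_M$. Replacing $E_m$ by $E_{\lfloor m/2\rfloor}$ leaves at least $n/2$ independent steps. Since $\sum_{|x|\le\sqrt M}\phi(x)\lesssim M^{d/2-2}$, we obtain
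\[\EE[I(\text{near pairs});\ E_m\cap O\cap U]\ \lesssim\ q(m)h_M\sum_{n\ge M}M\cdot n^{-d/2}M^{d/2-2}\ \lesssim\ q(m)h_M.\]
In the same way, the probability that $E_m\cap O\cap U$ holds and some pair in $\Delta_2$ touches is $\lesssim M^{2-d/2}q(m)h_M$.

For the other pairs, let $V_l$ be the total time that $Y'[2M,\infty)$ and $Y[2M,2M+\zeta)$ spend in $B(2^l\sqrt M)$. On $U$, the walk with the smaller index is in $B(\Lambda'\sqrt M)$, and this index takes at most $2M$ values. So these pairs contribute $\lesssim1+\sum_{l\ge0}V_l/(16^lM)$ to $I(\Delta_2)$. Restart each walk when its time in $B(2^l\sqrt M)$ after step $2M$ first exceeds $t8^lM$. By~\eqref{eq:occupation} and~\eqref{eq:hgrowth},
\[\PP\big(E_m\cap O\cap U\cap\{V_l>2t8^lM\text{ for some }l\}\big)\quad\lesssim\quad q(m)h_M\sum_{l\ge0}4^{l\beta}e^{-ct2^l}.\]
The last sum tends to $0$ as $t\to\infty$.

We combine these estimates with~\eqref{eq:gluelower}. There is $\Lambda''=\Lambda''(\beta)$ such that for large $m$, with probability at least $\frac12c_2q(m)h_M$, the event $E_m\cap G\cap O$ holds, $I(\Delta_2)\le\Lambda''$, and no pair in $\Delta_2$ touches. Apart from $E_m$ and $O$, these conditions depend only on $Y$, $Y'$ and $\zeta$. Lemma~\ref{lem:add}, applied given $\zeta$ with $\Delta=\Delta_1\cup\Delta_2$, now gives~\eqref{eq:gluegoal} with $C_0=CC_1$.
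\end{proof}

From now on $\beta$ is fixed. Taking $\lambda=0$, so that $h\equiv1$, we get
\begin{equation}\label{eq:qinfty}
q(k)\quad\le\quad q^*(k)\quad\lesssim\quad q_\infty(k)
\end{equation}
for $k\ge k_0$. In particular $q_\infty(k_0)>0$, so~\eqref{eq:qinfty} holds for all $k\ge1$.

\subsection{The second moment}

Return to the infinite BRW, and add an auxiliary uniformly chosen neighbour $X_{-1}$ of $0$. Let $C_n$ be the event that $X_{-1}$ and the bushes with indices $\le n$ are disjoint from the bushes with indices $>n$. On $C_n$ the edge $\{X_n,X_{n+1}\}$ separates $0$ from infinity. Viewing the spine from this edge, with $Y_i=X_{n-i}-X_n$ and $Y'_j=X_{n+1+j}-X_n$, we see that $\PP(C_n)=q_\infty(n+1)$. Let
\[S_\lambda:=\quad\sum_{n\ge0}\lambda^nq_\infty(n)\quad=\quad\frac{\EE[q_\infty(\zeta)]}{1-\lambda}.\]
By Lemma~\ref{lem:diverge} and~\eqref{eq:qinfty}, $S_\lambda\to\infty$ as $\lambda\uparrow1$.

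\begin{lemma}\label{lem:twopoint}
Uniformly in $l\ge0$ and $\lambda\in[0,1)$,
\[\sum_{n\ge0}\lambda^n\,\PP(C_n\cap C_{n+l})\quad\lesssim\quad q_\infty(\lfloor l/3\rfloor)\,S_\lambda.\]
\end{lemma}

\begin{proof}
Let $k=\lfloor l/3\rfloor$. If $k<k_0$ it is enough to drop the event $C_{n+l}$, so assume that $k\ge k_0$.

If $n<k-1$, then $C_n\cap C_{n+l}$ implies the event $E_{n+1}$ viewed from the $n$th edge and the event $E_k$ viewed from the $(n+l)$th edge. These use disjoint sets of steps and bushes. By~\eqref{eq:qinfty}, these values of $n$ contribute $\lesssim q_\infty(k)S_\lambda$.

If $n\ge k-1$, then $C_n\cap C_{n+l}$ implies $E_k$ viewed from each of the two edges, and these two events are again independent. It also implies that $X_{-1}$ and the bushes with indices $\le n-k$ avoid those with indices $>n+l+k$. Given the steps and bushes in between, this last event is a copy of $E([0,n-k+1)\times[0,\infty))$ with $Y'$ started from $x=X_{n+l+k+1}-X_{n-k}$. The law of the part in between does not depend on $n$. So these values of $n$ contribute at most
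\[\frac1{1-\lambda}\,\EE[h(x);\ E_k\text{ holds at both edges}].\]
The vector $x$ is the sum of the displacements over the two copies of $E_k$ and of at most $k+1$ independent steps. By~\eqref{eq:hgrowth} and~\eqref{eq:moment}, the expectation is $\lesssim q^*(k)^2h^*(k)$. By Proposition~\ref{pro:glue} and~\eqref{eq:qinfty}, this is $\lesssim q_\infty(k)\EE[q_\infty(\zeta)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $N_\lambda=\sum_n\lambda^n\one_{C_n}$. Then $\EE[N_\lambda]\ge S_\lambda-1$, and by Lemma~\ref{lem:twopoint},
\[\EE[N_\lambda^2]\quad\lesssim\quad S_\lambda\sum_{l\ge0}\lambda^lq_\infty(\lfloor l/3\rfloor)\quad\le\quad3S_\lambda^2.\]
Applying the Paley-Zygmund inequality and letting $\lambda\uparrow1$, we see that with positive probability $C_n$ holds for infinitely many $n$.

Consider the event that for infinitely many $n$ the bushes with indices $\le n$ avoid those with indices $>n$. Any finite collection of bushes meets only finitely many others, so almost surely this event is unaffected by discarding an initial part of the spine with its bushes. By Kolmogorov's zero-one law it has probability $1$.
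\end{proof}

\section{A note on the moment assumption}\label{sec:mu}

Proposition~\ref{pro:twoarm} and Theorem~\ref{thm:high} use only that $\mu$ has finite variance. The moment of order $2+\delta$ enters only through~\eqref{eq:bigfamily}, which lets us discard particles with more than $L^2$ children at scale $L$. We expect Theorem~\ref{thm:low} to hold for every $\mu$ with finite variance, but we have not proved this.

\appendix

\section{Estimates regarding SRWs}\label{app:SRW}

We use the following standard facts for $d\ge5$; see~\cite[Chapters 2 and 4--6]{LL}. We have $g(x)\asymp\br x^{2-d}$ and $(g\star g)(x)\asymp\br x^{4-d}$. A walk from $x$ hits $B(t)$ with probability $\lesssim(t/|x|)^{d-2}$ when $t\ge1$. Uniformly in $x$ and $y$,
\begin{equation}\label{eq:heat}
\PP_x(X_n=y)\lesssim n^{-d/2},\qquad\text{and hence}\qquad\EE_x[\br{X_n}^{-a}]\lesssim n^{-a/2}\quad\text{for }0<a<d.
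\end{equation}
The expected time spent in $B(t)$ is $\lesssim t^2$ from any starting point, so by the Markov property
\begin{equation}\label{eq:occupation}
\PP_x(X\text{ spends more than $at^2$ steps in }B(t))\quad\lesssim\quad e^{-ca}.
\end{equation}
The gambler's ruin estimate gives, for $\big||y|-t\big|\le1$,
\begin{equation}\label{eq:ruin}
\PP_y(X\text{ leaves $B(2t)$ before visiting $B(t)$ at a positive time})\quad\lesssim\quad1/t.
\end{equation}
It also gives, for any ball $D$ and any $z\in\partial D$,
\begin{equation}\label{eq:boundarygreen}
g_D(z,v)\quad\lesssim\quad\br{z-v}^{1-d}.
\end{equation}
Finally, a function with $0\le h\le\bar h$ satisfies the mean value inequality
\begin{equation}\label{eq:meanvalue}
h(x)\quad\lesssim\quad t^{-d}\sum_{y\in B(x,t)}h(y),\qquad t\ge1.
\end{equation}

\section{Estimates regarding BRWs}\label{app:BRW}

The first two lemmas are versions of known estimates (see~\cite{Zhu,ASS}). We include short proofs of the forms that we use.

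\begin{lemma}\label{lem:hit}
Let $t\ge1$.
\begin{enumerate}[(i)]
\item A finite BRW or a bush started at $0$ leaves $B(t)$ with probability $\lesssim t^{-2}$.
\item If $|x|\ge4t$, a finite BRW or a bush started at $x$ meets $B(t)$ with probability $\lesssim t^{d-4}|x|^{2-d}$.
\item If $d\ge7$, independent bushes at $0$ and $x$ come within distance $2$ of each other with probability $\lesssim\br x^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first particle of a bush has on average $\sigma^2$ children, so in (i) and (ii) it is enough to consider finite BRWs.

(i) The probability of reaching a coordinate half-space at distance $j$ is the minimal nonnegative solution of $u=F(\bar u)$ that equals $1$ on the half-space. The function $F$ is increasing and $1$-Lipschitz, and $F(s)\le s-cs^2$. It follows that $\min(1,Cj^{-2})$ is a supersolution for large $C$.

(ii) The expected number of particles that are the first on their line in $B(3t)$ is $\lesssim(t/|x|)^{d-2}$. Apply (i) to each of them.

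(iii) We may assume that $|x|$ is large. Both bushes have radius larger than $|x|/20$ with probability $\lesssim|x|^{-4}$. Otherwise we sum over the dyadic order $t$ of the smaller radius, and get $\sum_{t\le|x|}t^{-2}t^{d-4}|x|^{2-d}\lesssim|x|^{-4}$.
\end{proof}

For a measure $m$ on $\Z^d$ let $\mathcal E(m)=\sum_{y,y'}m(y)m(y')\br{y-y'}^{4-d}$. For a finite set $S$, let $\Cp(S)$ be the maximum of $m(S)^2/\mathcal E(m)$ over nonzero measures $m$ on $S$.

\begin{lemma}\label{lem:cap}
Let $d\in\{5,6\}$ and let $t$ be large.
\begin{enumerate}[(i)]
\item If $S\subseteq B(z,t)$, then $u_S(z)\gtrsim t^{2-d}\Cp(S)$.
\item There is $c>0$ such that with probability at least $ct^{-2}$, a bush at $0$ contains a set $S\subseteq B(t+1)$ with $\Cp(S)\ge ct^{d-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Sum $m$ over the positions of the particles in generations $[t^2,2t^2]$ of a finite BRW from $z$. The first moment of this sum is $\gtrsim t^{2-d}m(S)$. In the second moment, pairs whose most recent common ancestor has generation at least $t^2/2$ contribute $\lesssim t^{2-d}\sum_{y,y'}m(y)m(y')(g\star g)(y-y')$. The other pairs contribute $\lesssim t^2(t^{2-d}m(S))^2$. Both terms are $\lesssim t^{2-d}\mathcal E(m)$, and the Cauchy-Schwarz inequality gives the claim.

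(ii) The first particle of a bush has a child with positive probability, so it is enough to find such a set in $B(t)$ for a finite BRW from $0$. Let $m$ count its particles in generations $\le t^2$ at the sites of $B(t)\setminus B(t/2)$, and let $|m|$ be the total mass. Then $\EE|m|\gtrsim t^2$ and $\PP(|m|>0)\lesssim t^{-2}$. By~\eqref{eq:pairs} and~\eqref{eq:heat} we have $\EE[|m|^2]\lesssim t^6$ and $\EE[\mathcal E(m)]\lesssim t^{10-d}$. For small $c'$ we get $\EE[|m|;\,|m|\ge c't^4]\gtrsim t^2$, so $\PP(|m|\ge c't^4)\gtrsim t^{-2}$ by the Cauchy-Schwarz inequality. For large $C'$, Markov's inequality shows that $\PP(\mathcal E(m)>C't^{12-d})$ is at most half of this.
\end{proof}

\begin{lemma}\label{lem:budget}
Let $t\ge L$, where $L$ is large. Let $N$ be the number of particles that are not frozen and lie in $\Sigma=\{z:\big||z-y|-t\big|\le1\}$, and let $\mathcal S$ be the event that no particle has more than $L^2$ children. There are $c,C>0$ such that the following hold.
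\begin{enumerate}[(i)]
\item For a single $U$-piece, where $U$ is any finite set, $\EE[e^{cN/t^3};\mathcal S]\le2$.
\item If $t\le L'$ and $B(y,t)\subseteq B(3L')$, then for any feeding of $U=B(4L')$ with at most $m'L'^3$ pieces,
\[\EE[e^{cN/t^3};\mathcal S]\quad\le\quad\exp\big(Cm'(t/L')^{d-4}\big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=c/t^3$, and define
\[\psi(v)=\one_\Sigma(v)+t^{-1}(1+|v-y|/t)^{4-2d},\qquad w(z)=4\lambda\sum_vg_U(z,v)\psi(v).\]
Since $2d-4>d$, we have $\sum_v\psi(v)\lesssim t^{d-1}$ and $w(z)\lesssim\lambda t(1+|z-y|/t)^{2-d}$. For small $c$ it follows that $w\le L^{-2}$ and $(\sigma^2+1)\bar w^2\le4\lambda(\psi-\one_\Sigma)$. We also have $(1+s)^j\le1+js+j^2s^2$ when $0\le js\le1$. So on $U$,
\[e^{\lambda\one_\Sigma}\sum_{j\le L^2}\mu(j)(1+\bar w)^j\ \le\ e^{\lambda\one_\Sigma}\big(1+\bar w+(\sigma^2+1)\bar w^2\big)\ \le\ 1+\bar w+4\lambda\psi\ =\ 1+w.\]
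By induction on the number of generations, a $U$-piece from $z$ satisfies $\EE[e^{\lambda N};\mathcal S]\le1+w(z)$. This proves (i).

For (ii), let $z\in\partial U$. Use~\eqref{eq:boundarygreen}, and split the sum defining $w(z)$ according to whether $|v-z|\ge L'/2$. This gives
\[w(z)\quad\lesssim\quad\lambda(t/L')^{d-1}+\lambda(t/L')^{2d-5}\quad\lesssim\quad L'^{-3}(t/L')^{d-4}.\]
Conditioning on the pieces one after another finishes the proof.
\end{proof}

\end{document}
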